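# Ulrich sheaves on determinantal schemes with non-linear entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every subscheme of ${\bf P}^n$ of the expected codimension defined by the maximal minors of a matrix of forms of the same degree has an Ulrich sheaf. For matrices with at most three rows the degree may vary from column to column. In particular every codimension two ACM subscheme with a pure resolution has an Ulrich sheaf. No smoothness or generality is assumed, and the characteristic is arbitrary.

## 0. Introduction.

Let $\bf k$ be an algebraically closed field and $R={\bf k}[x_0,\dots,x_n]$. Let $X\subset{\bf P}^n$ be a non-empty closed subscheme of codimension $h$, with saturated ideal $I_X$ and affine cone $\hat X$. An *Ulrich module* on $X$ is a graded $R/I_X$-module $M$, with support $\hat X$, having a resolution
$$0\to R(-h)^{b_h}\to\cdots\to R(-1)^{b_1}\to R^{b_0}\to M\to 0 .$$
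Such a module is Cohen–Macaulay, so $X$ is equidimensional. The associated sheaf is an *Ulrich sheaf* in the sense of [ESW].

In [ESW] D. Eisenbud and F.-O. Schreyer asked whether every projective variety has an Ulrich sheaf. The answer is now known to be negative (see the survey [A] by C. Anghel), so the question has to be decided class by class. In [BH] and [HUB] J. Backelin, J. Herzog and B. Ulrich gave a positive answer for hypersurfaces and complete intersections of arbitrary degrees. For determinantal schemes defined by matrices of *linear* forms, Ulrich modules were constructed by J. Brennan, J. Herzog and B. Ulrich [BHU], by W. Bruns, T. Römer and A. Wiebe [BRW] and by J. O. Kleppe and R. M. Miró-Roig [KM]. If one substitutes forms of degree $d$ for the linear forms, the resulting sheaves are Ulrich for ${\cal O}(d)$, but not for ${\cal O}(1)$.

In this paper we prove the following statement.

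*If the maximal minors of a $t\times(t+c-1)$ matrix of forms of degree $d$ define a non-empty subscheme $X\subset{\bf P}^n$ of codimension $c$, then $X$ has an Ulrich sheaf. For $t\le 3$ the same is true when each column has its own degree.*

We do not settle the case of an arbitrary degree matrix (see Remark 3).

The proof uses three known tools: the matrix roots of forms of [BH] and [HUB], the supernatural bundles of [ES1], and Kempf's method of pushing forward a Koszul complex (see [W]). The scheme $X$ is the projection of the zero locus of equations of bidegree $(d,1)$ in ${\bf P}^n\times{\bf P}^{t-1}$. The new point is that, after a finite cover of the second factor, these equations have matrix roots of bidegree $(1,1)$. The Koszul complex of these roots has a direct image which is linear and of length $c$.

Sections 1 and 2 contain the proof of a general result on projections of bihomogeneous complete intersections (Theorem 1). The complex is constructed in Section 1 and its direct image is computed in Section 2. In Section 3 we deduce the statement above and some consequences.

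## 1.

We begin with the main result. Fix a subscheme $Z\subset{\bf P}^n$ of dimension $m$ with an Ulrich module $U$; the basic case is $Z={\bf P}^n$, $U=R$.

**Theorem 1.** *Let $f_1,\dots,f_r\in R[y_0,\dots,y_s]$ be bihomogeneous, with $f_j$ of degree $d_j\ge1$ in the $x$'s and $e_j\ge 1$ in the $y$'s. Put $c=r-s$ and suppose $1\le c\le m$. Let $Y\subset Z\times{\bf P}^s$ be the zero scheme of the $f_j$, and let $X\subset Z$ be its scheme-theoretic image. Assume that $\dim Y=m-c$, that $X$ has pure dimension $m-c$, and that one of the following holds:*

*a) the ratio $e_j/d_j$ does not depend on $j$;*

*b) $s\le 2$.*

*Then $X$ has an Ulrich module.*

*Proof.* The proof occupies this section and the next. Propositions 1 and 2 are known, from [BH], [HUB] and from [ES1] respectively. We include their short proofs.

**Proposition 1.** *Let $L$ be a linear subspace of a commutative $\bf k$-algebra, and let $g$ be a sum of products of $d$ elements of $L$. Then there is a square matrix $\alpha$, of positive size and with entries in $L$, such that $\alpha^d=g\cdot{\rm Id}$.*

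*Proof of Proposition 1.* Let $\zeta\in\bf k$ be a root of the $d$-th cyclotomic polynomial. This polynomial divides the Gaussian binomial coefficients $\binom{d}{i}_q$ in ${\bf Z}[q]$ for $0<i<d$. Hence, in any characteristic,
$$PQ=\zeta QP\quad\Longrightarrow\quad (P+Q)^d=P^d+Q^d .$$

Consider first a single product $l_1\cdots l_d$. Take a basis $\epsilon_i$ indexed by ${\bf Z}/d$, and put $\beta\epsilon_i=l_i\epsilon_{i+1}$ and $D\epsilon_i=\zeta^i\epsilon_i$. Then
$$\beta^d=l_1\cdots l_d\cdot{\rm Id},\qquad D^d={\rm Id},\qquad D\beta=\zeta\beta D .$$
If $\alpha^d=g'\cdot{\rm Id}$, the implication above applies to $P=\alpha\otimes D$ and $Q={\rm Id}\otimes\beta$. It gives $(P+Q)^d=(g'+l_1\cdots l_d)\cdot{\rm Id}$. We conclude by induction on the number of summands. ∎

**Proposition 2.** *Let $z_1>\dots>z_s$ be integers. There is a non-zero vector bundle $\cal G$ on ${\bf P}^s$ such that $H^q({\cal G}(z))\ne0$ if and only if $z\notin\{z_1,\dots,z_s\}$ and $q$ is the number of the $z_a$ greater than $z$.*

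*Proof of Proposition 2.* Multiplication of binary linear forms gives a finite flat surjection $\sigma:({\bf P}^1)^s\to{\bf P}^s$ with $\sigma^*{\cal O}(1)={\cal O}(1,\dots,1)$. Put ${\cal G}=\sigma_*{\cal O}(-z_1-1,\dots,-z_s-1)$. By the Künneth formula
$$H^*({\cal G}(z))=\bigotimes_{a=1}^sH^*({\bf P}^1,{\cal O}(z-z_a-1)).$$
The $a$-th factor is zero if $z=z_a$. Otherwise it is non-zero, and it lies in degree $0$ if $z>z_a$ and in degree $1$ if $z<z_a$. ∎

**Remark 1.** We will use twice the following form of the acyclicity lemma of Peskine and Szpiro [PS]. Let $\cal N$ be a Cohen–Macaulay sheaf, and let
$$0\to{\cal N}_b\to\cdots\to{\cal N}_0$$
be a complex whose terms are locally finite direct sums of copies of $\cal N$. If the homology in positive degrees is supported in codimension $\ge b$ in ${\rm Supp}\,\cal N$, then this homology is zero.

Indeed, suppose not and localize at a generic point of its support. There the homology in positive degrees has finite length and the terms have depth $\ge b$. The acyclicity lemma says that it vanishes, a contradiction.

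We now construct the complex. Choose a common multiple $N$ of the $d_j$, take new variables $v_0,\dots,v_s$, and put
$$\ell_j=Ne_j/d_j,\qquad g_j=f_j(x,v_0^N,\dots,v_s^N).$$
The $\ell_j$ are positive integers and $g_j$ has bidegree $(d_j,d_j\ell_j)$. So each monomial of $g_j$ is a product of $d_j$ monomials of bidegree $(1,\ell_j)$. By Proposition 1 there is a $\rho_j\times\rho_j$ matrix $\alpha_j$ of forms of bidegree $(1,\ell_j)$ such that
$$\alpha_j^{d_j}=g_j\cdot{\rm Id}. \tag{1}$$

Let $T={\rm Spec}\,R\times{\bf P}^s$, where ${\bf P}^s$ now has coordinates $v_i$. Let $p:T\to{\rm Spec}\,R$ be the projection, and let $T^\circ$ be the complement of the fibre over the origin. All our sheaves on $T$ are graded by the degree in $x$. We write ${\cal O}(a,b)=R(a)\boxtimes{\cal O}_{{\bf P}^s}(b)$ and define
$${\cal K}=\bigotimes_{j=1}^r\Big[\,{\cal O}(-1,-\ell_j)^{\rho_j}\xrightarrow{\ \alpha_j\ }{\cal O}^{\rho_j}\Big],$$
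each factor being placed in homological degrees $1$ and $0$. Put $\rho=\rho_1\cdots\rho_r$, and put $\ell_S=\sum_{j\in S}\ell_j$ for $S\subset\{1,\dots,r\}$. Then
$${\cal K}_i=\bigoplus_{|S|=i}{\cal O}(-i,-\ell_S)^{\rho},\qquad 0\le i\le r. \tag{2}$$

Let $\cal G$ be a non-zero vector bundle on ${\bf P}^s$, to be chosen in Section 2. Put
$${\cal L}={\cal K}\otimes(U\boxtimes{\cal G}),\qquad {\cal M}=H_0({\cal L})|_{T^\circ}.$$
Finally let $W\subset T^\circ$ be the subscheme defined by $I_Z$ and $g_1,\dots,g_r$.

**Proposition 3.** *On $T^\circ$ the complex $\cal L$ is a resolution of $\cal M$. The sheaf $\cal M$ has support $W$ and is annihilated by $I_X$.*

*Proof of Proposition 3.* The scheme $W$ is a ${\bf G}_m$-bundle over the inverse image of $Y$ under the finite surjection given by $y_i=v_i^N$. Hence $I_X{\cal O}_W=0$ and $\dim W=m-c+1$. The sheaf $U\boxtimes\cal G$ is Cohen–Macaulay, and its support $\hat Z\times{\bf P}^s$ has pure dimension $m+1+s$. So $W$ has codimension $r$ in this support.

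By (1), the matrix $\alpha_j^{d_j-1}$ is a null-homotopy for multiplication by $g_j$ on the $j$-th factor of $\cal K$. Therefore the homology sheaves of ${\cal L}|_{T^\circ}$ are ${\cal O}_W$-modules. The first assertion follows from Remark 1, and we also get $I_X{\cal M}=0$.

The sheaf $\cal M$ is the tensor product of $U\boxtimes\cal G$ and of the sheaves ${\rm coker}\,\alpha_j$. Since $(\det\alpha_j)^{d_j}=g_j^{\rho_j}$, the support of ${\rm coker}\,\alpha_j$ is the zero locus of $g_j$. Hence $\cal M$ has support $W$. ∎

## 2.

In this section we compute the hypercohomology of $\cal L$ and finish the proof of Theorem 1. Put
$$V_{i,q}=\bigoplus_{|S|=i}H^q({\bf P}^s,{\cal G}(-\ell_S))^{\rho}.$$

**Proposition 4.** *Under hypothesis a) or b) one can choose $\cal G$ and an integer $q_0$ so that $V_{i,q}\neq0$ if and only if $q=q_0$ and $q_0\le i\le q_0+c$.*

*Proof of Proposition 4.* We apply Proposition 2 to a suitable sequence $z_1>\dots>z_s$.

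In case a) all the $\ell_j$ have the same value $\ell$, so $\ell_S=|S|\,\ell$. Take $z_a=-(a-1)\ell$. Then ${\cal G}(-\ell_S)$ has no cohomology for $|S|<s$. For $s\le |S|\le r$ its only non-zero cohomology group is $H^s$. Since $r=s+c$, we can take $q_0=s$.

In case b) there are three possibilities.

i) $s=0$. Take ${\cal G}=\bf k$ and $q_0=0$.

ii) $s=1$. Take $z_1=0$. Then ${\cal G}(-\ell_S)$ has no cohomology for $S=\emptyset$. For every other $S$ we have $-\ell_S<z_1$, and the only non-zero group is $H^1$. Since $r=c+1$, we can take $q_0=1$.

iii) $s=2$. Take $z_1=0$ and $z_2=-(\ell_1+\dots+\ell_r)$. Then ${\cal G}(-\ell_S)$ has no cohomology for $|S|=0$ and for $|S|=r$. For every other $S$ we have $z_1>-\ell_S>z_2$, and the only non-zero group is $H^1$. Since $r-1=c+1$, we can take $q_0=1$. ∎

From now on $\cal G$ and $q_0$ are as in Proposition 4.

**Proposition 5.** *There is a complex of graded free $R$-modules*
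$$F:\qquad 0\to R(-c)^{a_c}\to\cdots\to R(-1)^{a_1}\to R^{a_0}$$
*such that $H_k(F\otimes_RU)\cong{\bf H}^{-k}(T,{\cal L})(q_0)$ for all $k$.*

*Proof of Proposition 5.* By (2), the hypercohomology spectral sequence of $\cal L$ is
$$E_1^{-i,q}=H^q(T,{\cal L}_i)=U(-i)\otimes_{\bf k}V_{i,q}\ \Longrightarrow\ {\bf H}^{q-i}(T,{\cal L}).$$
The differential $d_1$ is induced by that of $\cal K$. So each row of $E_1$ is obtained by tensoring with $U$ the corresponding row for ${\cal K}\otimes(R\boxtimes{\cal G})$. The latter row is a complex of graded free $R$-modules with terms $R(-i)\otimes V_{i,q}$.

By Proposition 4 only the row $q=q_0$ is non-zero, so the sequence degenerates at $E_2$. Take for $F$ the free complex in that row, twisted by $q_0$ and indexed so that $F_k=R(-k)\otimes V_{q_0+k,\,q_0}$. ∎

We now show that $M=H_0(F\otimes_R U)$ is an Ulrich module on $X$.

Hypercohomology commutes with localization on ${\rm Spec}\,R$. So, by Propositions 3 and 5, outside the origin the module $H_k(F\otimes U)$ vanishes for $k>0$ and the module $M$ coincides with $p_*\cal M$. The origin has codimension $m+1>c$ in $\hat Z$. By Remark 1 the complex $F\otimes U$ is therefore a resolution of $M$.

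Next we determine the support. By Proposition 3 the support of $M$ is contained in $\hat X$. The map $W\to\hat X\setminus\{0\}$ is proper and surjective. We have $\dim W=m-c+1$, and every component of $\hat X$ has this dimension. So the map is finite over a dense open subset of $\hat X$. Since $\cal M$ has support $W$, the sheaf $p_*\cal M$ is non-zero at every point of this open subset. Thus ${\rm Supp}\,M=\hat X$.

Let $G$ be the linear resolution of $U$, which has length $n-m$. The total complex of $F\otimes_RG$ is quasi-isomorphic to $F\otimes U$, so it is a free resolution of $M$. Its $k$-th term is a direct sum of copies of $R(-k)$, and its length is $n-m+c={\rm codim}\,X$.

It remains to see that $I_XM=0$. By Proposition 3 the submodule $I_XM$ is supported at the origin. By the Auslander–Buchsbaum formula ${\rm depth}\,M\ge m-c+1\ge1$. Hence $I_XM=0$, and Theorem 1 is proved. ∎

## 3.

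In this section we apply Theorem 1 to determinantal schemes. As before, $Z\subset{\bf P}^n$ has dimension $m$ and $U$ is an Ulrich module on $Z$.

**Theorem 2.** *Let $1\le c\le m$ and $r=t+c-1$. Let $A=(a_{ij})$ be a $t\times r$ matrix whose $j$-th column consists of forms of degree $d_j\ge1$. Assume that the subscheme $X\subset Z$ defined by the $t\times t$ minors of $A$ has dimension $m-c$. If $d_1=\dots=d_r$, or if $t\le3$, then $X$ has an Ulrich module.*

*Proof.* We would like to apply Theorem 1 to the forms $\sum_iy_ia_{ij}$, but their zero scheme may be too large where the rank of $A$ drops by more than one. So we first add variables.

Let $R'=R[w_{ij}]$, with $tr$ new variables of degree one. Let $Z'\subset{\rm Proj}\,R'$ be the subscheme defined by $I_ZR'$. It has pure dimension $m'=m+tr$, and $U\otimes_RR'$ is an Ulrich module on it. Number the rows from $0$ to $s=t-1$ and put
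$$A'=\big(a_{ij}+w_{ij}^{d_j}\big),\qquad f_j=\sum_{i=0}^{s}y_i\big(a_{ij}+w_{ij}^{d_j}\big).$$
Let $Y'\subset Z'\times{\bf P}^s$ be the zero scheme of the $f_j$, and let $X'\subset Z'$ be its scheme-theoretic image. By Cramer's rule the maximal minors of $A'$ lie in $I_{X'}$, and they define $X'$ in $Z'$ as a set.

We check the hypotheses of Theorem 1. On the chart $y_i=1$ the equation $f_j$ is monic in $w_{ij}$, and it involves no other variable $w$ of the $i$-th row. So on this chart the zero scheme of the $f_j$ in $\hat Z'\times{\bf P}^s$ is finite and surjective over $\hat Z\times{\bf A}^{(t-1)r}\times{\bf A}^s$. This gives
$$\dim Y'=m+(t-1)r+s=m'-c .$$
Hence $\dim X'\le m'-c$. On the other hand, every minimal prime of the ideal of maximal minors of a $t\times r$ matrix has height at most $r-t+1=c$ (see [EN]). So $X'$ has pure dimension $m'-c$. Finally all the $e_j$ are equal to $1$, so a) or b) holds. Theorem 1 now gives an Ulrich module $M'$ on $X'$.

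Put $M=M'/(w_{ij})M'$. It is annihilated by $I_Z$ and by the maximal minors of $A$. Its support is $\hat X'\cap\{w=0\}=\hat X$, which has dimension $\dim M'-tr$. Since $M'$ is Cohen–Macaulay, the $w_{ij}$ form an $M'$-regular sequence. Therefore the linear resolution of $M'$ over $R'$ specializes to a linear resolution of $M$ over $R$, of length $n-m+c$.

The module $M$ has positive depth, so it is also annihilated by the saturation $I_X$ of the ideal generated by $I_Z$ and the minors. Thus $M$ is an Ulrich module on $X$. ∎

For $Z={\bf P}^n$ this is the statement given in the introduction. For $t=1$ it is the theorem of [HUB] on projective complete intersections. Since $Z$ is any subscheme with an Ulrich module, Theorem 2 can be iterated. So it also applies to proper intersections of several such determinantal schemes, of different sizes and degrees.

In codimension two the hypotheses can be read off from the Betti numbers.

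**Theorem 3.** *Let $X\subset{\bf P}^n$ be a non-empty ACM subscheme of codimension two. Then $X$ has an Ulrich module in each of the following cases:*

*1) the minimal free resolution of $I_X$ is pure;*

*2) $R/I_X$ is level and $I_X$ has at most four minimal generators.*

*Proof.* In both cases the minimal resolution has the form
$$0\to R(-b)^t\to\bigoplus_{j=1}^{t+1}R(-n_j)\to I_X\to0 .$$
By the Hilbert–Burch theorem, $I_X$ is generated by the maximal minors of a $t\times(t+1)$ matrix whose $j$-th column has degree $d_j=b-n_j$. No column is zero, since $I_X$ is not principal. By minimality it follows that $d_j\ge1$. In case 1) the $d_j$ are equal, and in case 2) we have $t\le3$. So Theorem 2 applies. ∎

By known properties of Ulrich sheaves, every integral scheme $X$ covered by Theorems 1, 2 or 3 has the following two properties.

1) A power of the Chow form of $X$ is the determinant of a matrix of linear forms in the Plücker coordinates ([ESW]).

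2) The cone of cohomology tables of coherent sheaves on $(X,{\cal O}_X(1))$ is the same as that of the projective space of dimension $\dim X$ ([ES2]).

**Remark 2.** The rank of the module is explicit. In Theorem 2 let $Z={\bf P}^n$, $U=R$ and $d_1=\dots=d_r=d$. One can take $N=d$ and ${\cal G}={\cal O}(-1)$ in Sections 1 and 2. Then $M$ has $\rho\binom{r}{t-1}$ minimal generators, and for an Ulrich module this number is the multiplicity. Since $\deg X=d^c\binom{r}{t-1}$, for integral $X$ the rank of $M$ is $\rho/d^c$.

**Remark 3.** Hypotheses a) and b) are used only in Proposition 4, but they matter for this construction. A non-zero bundle on ${\bf P}^s$ has at most $s$ twists without cohomology. When $s\ge3$ and the $\ell_j$ are arbitrary, the terms of (2) which have to disappear involve more than $s$ twists in general. The proof also requires all entries of a column to have the same degree. We do not know whether every ACM subscheme of codimension two has an Ulrich sheaf in characteristic zero.
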